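\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title[Non-proper functions equivalent to polynomials]{Atypical fibers and non-proper functions equivalent to polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a smooth function on $\R^n$, $n\geq 3$, with finitely many critical points, each of finite Milnor number. We show that $f$ becomes a polynomial after a diffeomorphism of $\R^n$ if and only if it is conical at infinity, it is unbounded, and the Euler characteristics of its general fibers have the same parity. This answers Thom's problem for such functions without assuming properness. The proof rests on a complete description of the behaviors at infinity that real polynomials with compact critical set can have.
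\end{abstract}

\maketitle

\section{Introduction}

Let $f:\R^n\to\R$ be a polynomial function. It is a locally trivial fibration away from finitely many values, and the fibers over these values are called {\it atypical}. When $f$ is not proper, a smooth fiber can be atypical because of what happens at infinity. Such fibers were characterized by H.V.~H\`a and D.T.~L\^e for complex polynomials of two variables~\cite{HL84}, and by M.~Tib\u{a}r and A.~Zaharia and by M.~Coste and M.J.~de la Puente for real ones~\cite{TZ99,CP01}. For fibers of any dimension, M.~Ishikawa and T.T.~Nguyen detected the failure of the Serre fibration property by relative homotopy groups~\cite{IN22}, using the vanishing and emerging cycles of G.~Meigniez~\cite{Mei02}. Atypical fibers diffeomorphic to their nearby fibers are constructed in~\cite{TZ99,IN22,JT25,BF25}.

Behind these criteria and examples lies the question of which changes of fibers a polynomial can exhibit at all. Two smooth functions $f$ and $g$ on $\R^n$ are said to be {\it equivalent} if $f\circ\Psi=g$ for a diffeomorphism $\Psi$ of $\R^n$. The problem of deciding which functions are equivalent to polynomials goes back to R.~Thom, who solved it for $n=1$~\cite{Tho65}. In~\cite{Shi82}, M.~Shiota proved for $n\neq 4,5$ that a {\it proper} function with finitely many critical points, each of finite Milnor number, is equivalent to a polynomial. See~\cite{Kuc87} for rational functions, and~\cite{AK81b,CK04} for the realization of a single non-compact hypersurface as an algebraic set.

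In this paper, we study Thom's problem for functions that need not be proper. We say that $f$ is {\it conical at infinity} if it is equivalent to a function $g$ that satisfies
\[
 \sum_{i=1}^n x_i\frac{\partial g}{\partial x_i}=\mu(g)
\]
outside a ball, where $\mu:\R\to\R$ is a smooth function with finitely many zeros. This is a finiteness condition. It holds for every Nash function with compact critical set.

\begin{thm}\label{thm1}
Let $n\geq 3$ and $f:\R^n\to\R$ be a smooth function with finitely many critical points, each of finite Milnor number. Then $f$ is equivalent to a polynomial if and only if the following hold:
\begin{itemize}
\item[(1)] $f$ is conical at infinity.
\item[(2)] $f$ is unbounded.
\item[(3)] The Euler characteristic $\chi(f^{-1}(t))$ has the same parity for all but finitely many $t\in\R$.
\end{itemize}
\end{thm}

The theorem covers all submersions and all Morse functions with finitely many critical points. The necessity of (2) and (3) is classical. The point is that there is no other algebraic restriction: the whole family of fibers is realized by a polynomial in the same $n$ variables. In particular, denominators produce no new unbounded functions.

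\begin{cor}\label{cor}
Let $n\geq 3$. An unbounded rational function on $\R^n$ with nowhere vanishing denominator and with finitely many critical points, each of finite Milnor number, is equivalent to a polynomial.
\end{cor}

To prove Theorem~\ref{thm1}, we determine the possible behaviors of polynomials on large spheres. Fix a set
\[
 \Gamma=\{c_0<t_1<c_1<\dots<t_k<c_k\}\subset\R,\qquad k\geq0,
\]
and give the components of $\R\setminus\Gamma$, from left to right, the {\it labels} $-\infty,t_1^-,t_1^+,\dots,t_k^-,t_k^+,+\infty$. Let $g:S^{n-1}\to\R$ be a smooth function with no critical value in $\Gamma$. The hypersurface $g^{-1}(\Gamma)$ cuts the sphere into compact connected labeled regions. We call this decomposition a {\it pattern}. It is {\it even} if, for each $i$, the Euler characteristics of the regions labeled $t_i^-$ or $t_i^+$ have an even sum.

Suppose that $P$ is a polynomial and that $t_1,\dots,t_k$ include all finite limits, as $r\to\infty$, of critical values of $P$ on the sphere of radius $r$. Then $P$ defines the same pattern on all large spheres, up to isotopy. We call it the {\it pattern at infinity} of $P$.

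\begin{thm}\label{thm2}
Let $n\geq 3$. A pattern on $S^{n-1}$ is diffeomorphic to the pattern at infinity of a polynomial with compact critical set if and only if it is even and has a region labeled $+\infty$ or $-\infty$.
\end{thm}

The difficulty is that algebraic objects at infinity come in pairs, like the two ends of a branch of a real curve, while a pattern has no symmetry. We represent the regions by hypersurfaces with small holes and show that the holes can be placed in pairs. Spines made of spheres in general position, and equations such as $Q^2=u$ which have solutions on one side only, are ideas of S.~Akbulut and H.~King~\cite{AK81a,AK81b}. The case $n=2$ is not treated here. In the plane, the pairing of the ends of a curve is subject to further restrictions~\cite{Ghy17}.

In Section~2, we show that the pattern determines a function near infinity. In Section~3, we construct the hypersurfaces with holes. Sections~4 and~5 contain the proofs of Theorems~\ref{thm2} and~\ref{thm1}, respectively. In Section~6, we give examples, including a polynomial submersion on $\R^3$ with an atypical fiber that is a cylinder, as are all nearby fibers.

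\section{Preliminaries}

Throughout the paper, $d=n-1\geq2$ and $S$ is the unit sphere in $\R^n$. We set
\[
 y=x/|x|,\qquad u=1/|x|,\qquad f_u(y)=f(y/u).
\]
A function of $(y,u)$ is {\it invariant} if it is unchanged by $(y,u)\mapsto(-y,-u)$. An invariant polynomial in $y$ and $u^{\pm1}$ belongs to $\R[x,|x|^{-2}]$. For small $u>0$, set
\[
 \K_u=\{t_1,\dots,t_k\}\cup\{t\in\R \mid |t|\leq 1/u,\ |t-t_i|\geq u \text{ for all } i\}.
\]
These compact sets contain $\Gamma$ and increase to $\R$ as $u\to0$. The complement of $\K_u$ consists of one open interval for each label.

We use the Curve Selection Lemma and the \L ojasiewicz inequality~\cite{BCR98}, the latter often in the following form.
\begin{itemize}
\item[(\L)] If a semi-algebraic condition on $(u,\ve)$ holds, for each small $u>0$, for all sufficiently small $\ve>0$, then there is an integer $l$ such that it holds whenever $u$ is small and $0<\ve\leq u^{2l}$.
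\end{itemize}

\subsection{Patterns at infinity}

Fix a bounded smooth function $\mu$ with zero set $\Gamma$, positive on the intervals $t_i^-$ and $+\infty$ and negative on the others. Let $\mu^s$ be its flow on $\R$.

\begin{dfn}
A smooth function $f$ on $\R^n$ is {\it adapted to} $\Gamma$ if
\begin{itemize}
\item[(a)] for each $u_0$, the function $f_u$ has no critical value in $\K_{u_0}$ when $u$ is small, and
\item[(b)] outside a ball, $\nabla f(x)=\lambda x$ implies $\lambda\,\mu(f(x))>0$.
\end{itemize}
Its {\it pattern at infinity} is the pattern of $f_u$ for small $u$.
\end{dfn}

Being adapted does not depend on the choice of the $c_i$.

\begin{lemma}\label{adapted}
Let $f$ be a smooth function with compact critical set. If $f$ is semi-algebraic, it is adapted to every $\Gamma$ whose $t_i$ include the finitely many finite limits of critical values of $f_u$. If $f$ is conical at infinity, it is equivalent to an adapted function.
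\end{lemma}

\begin{proof}
Suppose that $f$ is semi-algebraic. Consider a semi-algebraic arc going to infinity on which $\nabla f=\lambda x$. We have $\lambda\neq0$ and $df=\lambda|x|\,d|x|$ on it. Hence $f$ tends strictly monotonically to some $t_i$ or to $\pm\infty$, in the direction given by the sign of $\lambda$. The Curve Selection Lemma gives (b), and then (a).

Next suppose that $x\cdot\nabla f=\mu_0(f)$ and $\nabla f\neq0$ for $|x|\geq r$, and let the $t_i$ be the zeros of $\mu_0$. Along each ray, $f$ follows the flow of $\mu_0$. So the set where $\nabla f=\lambda x$ is a closed cone there, and on it $\lambda|x|^2=\mu_0(f)\neq0$. Along its rays, $f$ tends monotonically and uniformly to the $t_i$ or to $\pm\infty$. This gives (a) and (b).
\end{proof}

\begin{lemma}\label{homotopy}
Let $f_\tau$, $\tau\in[0,1]$, be a smooth family that satisfies {\rm(a)} uniformly in $\tau$. If $\partial_\tau f_\tau$ is locally a smooth linear combination of the $\partial f_\tau/\partial x_i$, then $f_0$ and $f_1$ are equivalent. If this is so outside a ball, then $f_1$ is equivalent to a function that equals $f_0$ outside a ball.
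\end{lemma}

\begin{proof}
Choose $r_m\to\infty$ so that no $f_\tau$ has a critical value in $\K_{1/m}$ on a sphere of radius at least $r_m$. A partition of unity gives a vector field $w_\tau$ with $w_\tau f_\tau=-\partial_\tau f_\tau$ that is tangent to the spheres on the closed set $\bigcup_m\{f_\tau\in\K_{1/m},\ |x|\geq r_m\}$. The value of $f_\tau$ is constant along a trajectory, so the trajectory cannot escape to infinity. The flow gives the equivalence. For the second assertion, cut off $w_\tau$ inside a ball.
\end{proof}

\begin{prop}\label{normal}
An adapted function is equivalent to a function that equals $\mu^{\log|x|}(g(y))$ outside a ball, where $g$ defines its pattern at infinity. In particular, it is conical at infinity. Two functions adapted to $\Gamma$ with diffeomorphic patterns coincide outside a ball after a diffeomorphism of $\R^n$.
\end{prop}

\begin{proof}
For large $r$, by (a) and (b), there is a vector field $w$ on $\{|x|\geq r\}$ with $wf=\mu(f)$ and $w|x|>0$, such that $w|x|=1$ on a closed set $\bigcup_m\{f\in\K_{1/m},\ |x|\geq r_m\}$ as above. During a finite time, the values of $f$ on a trajectory stay in one $\K_{1/m}$. Hence $w$ is complete in positive time, and its flow identifies $\{|x|\geq r\}$ with $S\times[0,\infty)$. By uniqueness of collars, this gives the first assertion with $g=f_{1/r}$.

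A diffeomorphism of $S$ can be changed inside any small disk so that it extends over the ball. For the last assertion we may therefore assume that the two functions $g_0$ and $g_1$ define the same pattern. Then $g_\tau=(1-\tau)g_0+\tau g_1$ has no critical value in $\Gamma$. The functions $\mu^{\log|x|}(g_\tau(y))$ have no critical point for $x\neq0$ and satisfy (a) uniformly. Lemma~\ref{homotopy} applies.
\end{proof}

\begin{lemma}\label{parity}
Let $f$ be adapted to $\Gamma$, where the $c_i$ are regular values. Then $f$ is unbounded if and only if its pattern has a label $\pm\infty$. The pattern is even if and only if all $\chi(f^{-1}(c_i))$ have the same parity. A rational function with nowhere vanishing denominator satisfies the condition {\rm(3)} in Theorem~\ref{thm1}.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{normal}. Intersect $f^{-1}([c_{i-1},c_i])$ with a large ball. The boundary of this manifold consists of the two truncated fibers and the regions labeled $t_i^\pm$. Every closed manifold that bounds has even Euler characteristic, and this applies also to the hypersurfaces along which these pieces meet. The second assertion follows.

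The real and complex points of $\{A=tB\}$ have the same compactly supported Euler characteristic modulo $2$, by complex conjugation. The complex one is constant for all but finitely many $t\in\C$. Since $\chi_c=\pm\chi$ for a smooth fiber, we have the last assertion.
\end{proof}

\subsection{Spines}

Let a pattern defined by $g$ have regions $R_v$, and set $L=g^{-1}(\Gamma)$. The regions are the vertices of a tree whose edges are the components of $L$. Choose a root $o$. For $v\neq o$, let $v^*$ be the parent of $v$ and set $L_v=R_v\cap R_{v^*}$. We write $w\preceq v$ if $w$ is $v$ or a descendant of $v$, and set $V_v=\bigcup_{w\preceq v}R_w$. Then $\partial V_v=L_v$, and $S\setminus V_v$ is connected.

We use smooth triangulations of $S$ and the regular neighborhood theory in~\cite{RS72}. A family of compact polyhedra $X_v\subset S$, $v\neq o$, is {\it nested} if $X_w\subset X_v$ for $w\preceq v$ and the sets of incomparable vertices are disjoint. It has nested regular neighborhoods $N_v$ with disjoint boundaries. These are unique up to ambient isotopy, as one sees by working from the root down.

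\begin{dfn}
The family $(X_v)$ is a {\it spine} of the pattern if a PL homeomorphism of $S$ takes each $N_v$ to $V_v$.
\end{dfn}

If $(X_v)$ and $(X'_v)$ are nested and each $X_v$ collapses to $X'_v$, then one family is a spine if and only if the other is.

\begin{lemma}\label{smoothing}
If a spine $(W_v)$ consists of smooth $d$-dimensional submanifolds with disjoint boundaries, then a diffeomorphism of $S$ takes each $W_v$ to $V_v$.
\end{lemma}

\begin{proof}
We have two smoothings of the PL pair $(S,L)$. Both make $S$ the standard sphere, so they are concordant as smoothings of $S$. By the relative product theorem, the concordance can be chosen so that the bicollared hypersurface $L\times[0,1]$ is smooth. Concordance implies isotopy, and we apply this first to $L$ and then to the regions relative to their boundaries. Both theorems hold in all dimensions~\cite[Part I]{HM74}.
\end{proof}

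\section{Algebraic spines}

In this section and the next, we fix an even pattern with $L\neq\emptyset$ whose root $o$ is labeled $+\infty$. A vertex $v\neq o$ is {\it odd} if $\chi(R_v)$ is odd. For each $i$, divide the odd vertices labeled $t_i^\pm$ into pairs $(v,v')$. Each odd vertex $v$ labeled $\pm\infty$ forms a pair $(v,v')$ with $v'=o$.

Since $d\geq2$, diffeomorphisms of $S$ act transitively on ordered finite sets of a given size. So we may assume that each pair has a point $p$ with $p\in\Int R_v$ and $-p\in\Int R_{v'}$, and that all the points $\pm p$ are distinct. Set
\[
 g_p=1-\langle p,y\rangle^2-u^4 .
\]
Its zero set in $S$ consists of two {\it small spheres} around $p$ and $-p$, to which we give the {\it colors} $v$ and $v'$. The main theorem in this section is as follows.

\begin{thm}\label{spine}
There exist invariant polynomials $g_j(y,u)$, each with a color $v\neq o$, and an invariant function $z\geq0$, polynomial in $y$ with coefficients that are Nash functions near $u=0$, such that the following hold on $S$ for small $u>0$.
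\begin{itemize}
\item[(1)] The {\rm walls} $\{g_j=0\}$ and the small spheres are regular zero sets in general position. Two walls meet only if their colors are equal or adjacent.
\item[(2)] A small sphere meets only walls of its own color. The walls meeting the sphere around $p$ are disjoint from those meeting the sphere around $-p$.
\item[(3)] The zeros of $z$ are non-degenerate, and each lies on exactly one wall or small sphere.
\item[(4)] Let $A_v$ be the union of the walls and small spheres of colors $\preceq v$. Removing small open disks around the zeros of $z$ from the sets $A_v$, we obtain a spine.
\end{itemize}
\end{thm}

We call the zeros of $z$ the {\it punctures}.

\subsection{A cellular arrangement}

After a small piecewise smooth homeomorphism, $L$ is a full subcomplex of a fine geodesic triangulation of $S$. Let $\Sigma$ be its barycentric subdivision, with vertices $b_j$. Write $x=\sum\lambda_j(x)b_j$ on the cone over each simplex, and identify $|\Sigma|$ with $\{\sum\lambda_j=1\}$. Give $j$ the color $v$ if $b_j\in R_v\setminus L_v$, where $L_o=\emptyset$. The vertices of a simplex have one color or two adjacent colors. Fix a small $\epsilon_0>0$, and consider the hypersurfaces $\{\lambda_j=\epsilon_0\}$ of $|\Sigma|$.

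Let $\mathcal A_v$ be the arrangement of those with colors $\preceq v$. Its strata are indexed by simplices $\sigma\subset\tau$ with vertices of these colors. The stratum $(\sigma,\tau)$ is given by $\lambda_j>\epsilon_0$ on $\sigma$, $\lambda_j=\epsilon_0$ on $\tau\setminus\sigma$, and $\lambda_j<\epsilon_0$ for the other $j$ of colors $\preceq v$. We call $(\emptyset,\emptyset)$ the {\it outside}. Its complement $U_v$ is $V_v$ with a collar removed. Hence the outside is connected and $(U_v)$ is a spine.

For $\tau\neq\emptyset$, let $\Lambda_\tau$ be the part of the link of $\tau$ spanned by vertices whose colors are not $\preceq v$. The simplex $\tau$ is a flag in the original triangulation, and $\Lambda_\tau$ is the subdivided intersection of its smallest member with $L_v$. Since $L$ is full,
\begin{equation}\label{cone}
 \text{$\Lambda_\tau$ is empty or a cone.}
\end{equation}
It follows that {\it every closed stratum other than the outside is a PL ball}. Indeed, for $\sigma\neq\emptyset$ it is a cone over its boundary sphere. For $\sigma=\emptyset$ it is a regular neighborhood of $\Lambda_\tau$ in the link of $\tau$.

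\begin{lemma}\label{arrangement}
The arrangement of all $\{\lambda_j=\epsilon_0\}$ is PL homeomorphic to an arrangement of smooth hypersurfaces $H_j\subset S$ in general position with the following properties. Each $H_j$ lies near $b_j$, and $H_j\sqcup(-H_j)$ is the regular zero set of an even polynomial $Q_j$, positive inside $H_j$. For each pair $(v,v')$, the point $p$ lies on $d$ hypersurfaces of color $v$, tangent to the coordinate hyperplanes of an orthonormal frame of $p^\perp$. If $v'\neq o$, the same holds for $-p$ and $v'$, with the same frame.
\end{lemma}

\begin{proof}
Let $\tilde\lambda_j$ be the convolution of $\lambda_j$ with a bump function of very small support. The hypersurface $\{\sum\tilde\lambda_j=1\}$ is radially diffeomorphic to $S$. Let $H_j$ be given on it by $\tilde\lambda_j=\epsilon_0$. In the full arrangement, every stratum $(\sigma,\tau)$ has $\sigma\neq\emptyset$ and lies well inside the open star of $\tau$. There the $\tilde\lambda_j$, $j\in\tau$, and the class $\bar x\in\R^n/\operatorname{span}\tau$ are coordinates, and the other $\tilde\lambda_j$ depend only on $\bar x$. This proves general position. It also shows that the closed stratum is the product of a simplex with $\{\bar x\mid\tilde\lambda_j\leq\epsilon_0,\ j\notin\tau\}$. The faces of the latter set are transverse to the rays, so the stratum is a ball. Thus the two arrangements are complexes of PL balls with the same face poset, and they are PL homeomorphic.

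Since $\Sigma$ is fine, a $C^0$-small diffeomorphism moves suitable $0$-dimensional strata to the points $\pm p$ and adjusts the tangent hyperplanes. Finally, approximate an even smooth equation of $H_j\sqcup(-H_j)$ in $C^1$ by an even polynomial with the same $1$-jets at the points $\pm p$.
\end{proof}

From now on, $\mathcal A_v$ refers to the $H_j$. For an integer $N$ to be chosen, set
\[
 g_j=\bigl(Q_j^2-u^5\langle b_j,y\rangle\bigr)\prod_{m=1}^{N-1}\bigl(Q_j^2-m^2u\langle b_j,y\rangle\bigr)
\]
for each $j$ of color $\neq o$. This polynomial is invariant. For small $u>0$ it has no zero near $-H_j$. With $s=\sqrt u$ and $q_j=Q_j/\sqrt{\langle b_j,y\rangle}$, its zero set consists of the $2N$ sheets
\[
 q_j=\pm s^5,\ \pm s,\ \pm2s,\ \dots,\ \pm(N-1)s
\]
parallel to $H_j$. The small spheres have radius about $s^4$. Hence the assertions (1) and (2) in Theorem~\ref{spine} hold.

To a stratum $(\sigma,\tau)$ of $\mathcal A_v$ we assign the cube given by $\xi_j=N$ on $\sigma$, $|\xi_j|\leq N$ on $\tau\setminus\sigma$, and $\xi_j=-N$ otherwise. These cubes form a cubical complex $\mathcal C_v$. Number the layers separated by the sheets of $g_j$ from $-N$ to $N$. Then the chambers cut out by the walls of colors $\preceq v$ correspond to the lattice points of $\mathcal C_v$, and the facets between them correspond to the lattice edges. Each closed chamber other than the outside is the product of a closed stratum with a cube, hence a ball.

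\subsection{Paired trees}

A set of lattice edges is {\it paired} if it is divided into pairs, where the two edges of each pair lie in a closed cube of the complex and are exchanged by its central symmetry.

Let $\mathcal D_v\subset\mathcal C_v$ be the subcomplex where $\xi_j=-N$ for all $j$ of color $\neq v$. The vertices of color $v$ span $R_v$ with a collar of $L_v$ removed, and $\mathcal D_v$ is a cubical subdivision of this manifold with a cone attached along its copy of $L_v$. Hence $\mathcal D_v$ is a union of $d$-cubes connected through facets, and each facet lies in at most two of them. For $d=2$ it is a sphere with holes.

\begin{lemma}\label{tree}
Let $C_0$ be a $d$-cube of $\mathcal D_v$. For all sufficiently divisible $N$, there is a paired tree that contains every lattice point of $\mathcal D_v$, except that it omits the center of $C_0$ when $v$ is odd.
\end{lemma}

\begin{proof}
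We begin with a basic step. Let $C=[-N,N]^m$ with $m\geq2$, and let $Y$ be a finite set of points in its open facets, at fixed rational positions relative to $N$. We claim that {\it there is a centrally symmetric forest in $C$, each of whose components contains exactly one point of $\partial C\setminus Y$, which contains $Y$ and all interior lattice points, except for the center when $|Y|$ is even.}

If $\xi$ and $-\xi$ both lie in $Y$, join them to neighbors in their facets by opposite edges. Let $Y'$ be the rest of $Y$. There is a symmetric system of disjoint arcs through the interior of $C$ that joins $Y'$ bijectively to $-Y'$, and it passes through the center exactly when $|Y'|$ is odd. For $m\geq3$ this follows from general position. For $m=2$, regard $C$ as a round disk. If $|Y'|\geq2$, some point of $Y'$ is cyclically next to a point of $-Y'$, and they are not antipodal. Draw this chord and its negative, discard their ends, and repeat. A last remaining point is joined to its negative by a diameter. For sufficiently divisible $N$ the arcs can be taken to be lattice paths. If a non-central interior point is still uncovered, then some such point is adjacent to the boundary or to a covered point. Add this edge and its negative, and repeat. This proves the claim.

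Choose a spanning tree $T$, rooted at $C_0$, of the adjacency graph of the $d$-cubes. Call the facets corresponding to its edges {\it $T$-facets}. We now grow a paired forest, and call a point {\it attached} if it lies in its main component. Start with all lattice edges on a spanning tree of the $1$-skeleton of $\mathcal D_v$. In every other $1$-cube, take all lattice edges except the two at the center. The only unattached points of the $1$-skeleton are centers of $1$-cubes.

Suppose that $d\geq3$. For $m=2,\dots,d-1$, apply the basic step to the $m$-cubes one at a time, with $Y$ the set of unattached points on the boundary. After stage $m$, the only unattached points of the $m$-skeleton are centers of $m$-cubes. We make one change at stage $d-1$: in each $T$-facet we leave out two opposite non-central interior points that are not on the arcs. Their removal does not disconnect the lattice graph of the facet. We choose them so that no two omitted points are opposite in a $d$-cube.

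Now treat the $d$-cubes so that each comes before its parent in $T$. For a cube $C$, let $Y$ be the set of unattached boundary points. If $C\neq C_0$ and $|Y|$ is even, delete from $Y$ one omitted point $\xi$ of the facet shared with the parent. Then apply the basic step. Since $-\xi\notin Y$, the component of $\xi$ acquires only interior points of $C$. It is attached when the parent is treated. At the end, only the center of $C_0$ can be missing.

Suppose that $d=2$. The interior $1$-cubes that are not $T$-facets form a forest, since a cycle would separate the squares. All $1$-cubes that are not $T$-facets form a connected spanning graph, namely the image of the boundary of the polygon obtained by gluing the squares along $T$. So we can choose the initial spanning tree so that the unattached centers lie on all $T$-facets and on some boundary facets, and nowhere else. Treat the squares as before, with $\xi$ the center of the facet shared with the parent. The component of $\xi$ may now acquire points of $Y$, but these lie in no later square. The same conclusion follows.

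Finally, every open cube has an odd number of lattice points. The cubes of $\mathcal D_v$ correspond to the outside and to the open cells of $U_v\setminus\bigcup_{w^*=v}U_w$. So the number of lattice points is congruent to $1+\chi(R_v)$ modulo $2$. A paired tree has an odd number of vertices. Hence the center of $C_0$ is missing exactly when $v$ is odd.
\end{proof}

\subsection{Proof of Theorem~\ref{spine}}

For odd $v$, let $C_0$ be the cube of its point $p$ or $-p$. Fix $N$ so that Lemma~\ref{tree} holds for all $v\neq o$. We first show that paired edges can be punctured.

\begin{lemma}\label{puncture}
For each pair of edges in $\mathcal C_v$, there is an invariant function $z$ as in Theorem~\ref{spine} with exactly two zeros, one in each of the corresponding facets.
\end{lemma}

\begin{proof}
Let $C$ be the cube whose symmetry exchanges the edges. Choose a point of its stratum that lies on no further $H_j$. Complete the functions $q_i$, for the directions $i$ of $C$, to Nash coordinates centered there. Suppose that the first edge starts at $\xi$ and has direction $j$. Let $\gamma(s)$ be the point where $q_j$ has the value of the corresponding sheet, $q_i=(\xi_i-\frac12\operatorname{sgn}\xi_i)s$ for $i\neq j$, and the remaining coordinates vanish. All these values are odd in $s$. Hence $\gamma(s)$ and $\gamma(-s)$ lie in the two facets. Write $\gamma(s)=\alpha(u)+s\beta(u)$ and set
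\[
 z_0(y,u)=\bigl\|(y-\alpha)\otimes(y-\alpha)-u\,\beta\otimes\beta\bigr\|^2 .
\]
For small $u>0$ its zeros are $\gamma(\pm s)$, and they are non-degenerate. For small $u<0$ it has no zero. Take $z=z_0(y,u)\,z_0(-y,-u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spine}]
We choose punctures by induction from the leaves, so that the punctures on walls of colors $\preceq v$ form a tree in $\mathcal C_v$ containing all chambers except the central ones at the points $\pm p$.

Let $w$ be a child of $v$, and consider a lattice point of $\mathcal C_w$ other than the outside. By~\eqref{cone}, its fiber under $\mathcal C_v\to\mathcal C_w$ is a single point, or the coordinates of color $v$ on the fiber are supported in a cone $\Lambda_\tau$ with apex $j_0$. In the latter case, draw from each point of the fiber the edge that raises $\xi_{j_0}$, if $\xi_{j_0}<N$. If $\xi_{j_0}=N$, draw the edge that lowers the first other coordinate of color $v$ exceeding $-N$, if there is one. This gives a spanning tree of the fiber. Whether an edge is drawn depends only on its direction and on the open cube containing its midpoint. Hence the edges drawn in all these fibers form a paired set.

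The fiber over the common outside of the children is $\mathcal D_v$, where we use Lemma~\ref{tree}. Puncture all the new edges by Lemma~\ref{puncture}. Contracting the trees in the fibers gives back the trees of the children, joined at the outside. This completes the induction.

It remains to deal with the central chambers. Let $e_1,\dots,e_d$ be the frame at $p$. The chambers next to the central one are indexed by $\xi\in\{-1,0,1\}^d\setminus\{0\}$. The small sphere cuts each of them into two balls, an inner one and an outer one. By Lemma~\ref{puncture}, join the central chamber to the inner chambers $\pm e_1$. Then puncture the small sphere at
\[
 \gamma_\xi=\sqrt{1-u^4}\,p+u^2\xi/|\xi|\qquad(\xi\neq0,\,-e_1).
\]
The point $\gamma_\xi$ lies between the inner and outer chambers $\xi$, because $q_i(\gamma_\xi)=O(u^4)$ when $\xi_i=0$. All new chambers are now joined to the tree, and no cycle is created. The invariant function $|y-\gamma_\xi|^2|y+\gamma_\xi|^2$ vanishes also at $-\gamma_\xi$. If $v'\neq o$, these are exactly the punctures required by the same construction at $-p$, since the frames agree. If $v'=o$, they lie on no $A_v$.

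Let $z$ be the product of all these functions. Then (3) holds. For each $v$, the punctures on $A_v$ form a spanning tree of the chambers of $A_v$. Starting from the outside, collapse each chamber through the small disk around its puncture. This collapses the union of the chambers other than the outside, which is a copy of $U_v$, onto $A_v$ with the disks removed. Thus (4) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

Let $X$ be the union of all walls and small spheres. Our polynomial will be large except very near $X$. Across $X$ it will be given by polynomials of one variable, which we construct first. Let $J_v$ be the component of $\R\setminus\K_u$ that corresponds to the label of $v$. All statements are for small $u>0$.

\subsection{Polynomials of one variable}

\begin{lemma}\label{onevar}
Let $s_0<\dots<s_r$ be elements of $\R(u^2)$ such that each $I_j=[s_{j-1},s_j]$ has length $u^2$, $1$, $u^{-2}$ or $u^{-4}$. Say that $I_j$ has class $i(j)=1,2,3$ or $4$ accordingly. Prescribe real numbers $\delta_j>0$ and a sign on each component of $\R\setminus\{s_0,\dots,s_r\}$. Let $\nu_1>\nu_2=0>\nu_3>\nu_4$ be even integers whose successive differences grow sufficiently fast, and let $\Delta_j\in\R(u^2)$ be asymptotic to $\delta_ju^{\nu_{i(j)}}$. Then there is $\phi\in\R(u^2)[s]$ such that $\phi'$ has the prescribed strict signs and $|\phi(s_j)-\phi(s_{j-1})|=\Delta_j$.
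\end{lemma}

\begin{proof}
It suffices to find polynomials $\pi_j$ with the prescribed signs such that the numbers $m_{ij}=\Delta_i^{-1}\int_{I_i}|\pi_j|$ satisfy $m_{jj}=1$ and $m_{ij}<1/(3r)$ for $i\neq j$. Indeed, the system $\sum_jm_{ij}\alpha_j=1$ then has a positive solution, and we take $\phi'=\sum\alpha_j\pi_j$.

Fix $j$, and use the affine coordinate $\sigma$ in which $I_j=[0,1]$ and $s_i=\sigma_i$. Start with a product of linear factors that has the prescribed signs. Normalize it so that it tends to a non-zero real polynomial as $u\to0$. We multiply it by three kinds of factors, in this order.
\begin{itemize}
\item For each shorter $I_i$ at bounded distance, a high even power of $\sigma-\sigma_i$.
\item A positive real polynomial that makes the integrals over the other unit intervals at bounded distance small relative to the integral over $I_j$. It exists by the Weierstrass theorem.
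\item For each $I_i$ at unbounded distance that is not longer than $I_j$, in order of increasing distance, a high even power of $1-\sigma/\sigma_i$.
\end{itemize}
The linear factors are $O(u^2)$ on their own intervals and bounded on the intervals treated earlier. Those of the third kind tend to $1$ at bounded distance. After scaling to $m_{jj}=1$, we get the required bound for all $I_i$ not longer than $I_j$. The exponents used depend only on the differences among $\nu_1,\dots,\nu_{i(j)}$. So the bound for longer intervals holds when the next difference is large enough.
\end{proof}

Give the edge from $v$ to $v^*$ the length $\ell_v=u^2$ if its labels are $t_i^-$ and $t_i^+$, the length $\ell_v=u^{-4}$ if one of them is $\pm\infty$, and the length $\ell_v=1$ otherwise. Let $v=v_0,v_1,\dots,v_r=o$ be the path to the root, and $s_j$ be the distance from $v$ to $v_j$. Let $\mathcal P_v$ be the set of polynomials $\phi$ such that $\phi(s_j)\in J_{v_j}$, $\phi'\neq0$ on each $(s_{j-1},s_j)$, and $\phi'>0$ on $(s_r,\infty)$. This set is convex, and $\phi\in\mathcal P_v$ implies $\phi(\,\cdot+\ell_v)\in\mathcal P_{v^*}$.

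Apply Lemma~\ref{onevar} with the values $t_i\pm u^{\nu_1}$ at the labels $t_i^\pm$ and $\pm u^{\nu_4}$ at $\pm\infty$. We obtain $\phi_v\in\mathcal P_v$ for every $v$. For each pair $(v,v')$ with point $p$, we also obtain $\psi_p\in\R(u^2)[s]$ and a positive $\delta_p\in\R(u^2)$ with
\begin{equation}\label{psi}
 \psi_p(\delta_p+\cdot\,)\in\mathcal P_v,\qquad \psi_p([u\delta_p/2,\delta_p])\subset J_v,
\end{equation}
as follows.
\begin{itemize}
\item If the labels are $t_i^\pm$, take $\delta_p=u^2$ and $\psi_p(0)=t_i$. Put the path of $v$ to the right of $\delta_p$ and the path of $v'$ to the left of $-\delta_p$. Then $\psi_p(-s)$ satisfies~\eqref{psi} for $v'$.
\item If $v$ is labeled $\pm\infty$, take $\delta_p=u^{-2}+u^{-4}$, $\psi_p(0)=u^{\nu_3}$ and $\psi_p(u^{-2})=\pm2u^{\nu_3}$, and let $\psi_p$ decrease on $(-\infty,0]$. Then $\psi_p((-\infty,0])\subset J_o$.
\end{itemize}
For odd vertices we choose $\phi_v(Z)=\psi_p(\delta_p+Z)$ and $\phi_{v'}(Z)=\psi_p(-\delta_p-Z)$.

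\subsection{A family of polynomials along $X$}

Let $a_v$ be the product of the $g_j^2$ of colors $\preceq v$. For $\ve>0$, define functions with values in $[0,1]$ by
\[
 \rho_v=\frac{\ve^2}{\ve^2+a_v},\quad \rho'_v=\frac{\ve}{\ve+a_v},\quad
 \kappa_p=\frac{\ve^2}{\ve^2+g_p^2},\quad \kappa'_p=\frac{\ve}{\ve+g_p^2},\quad
 \omega=\frac{\ve}{\ve+z}.
\]
They satisfy
\begin{equation}\label{steps}
 \rho_v(1-\rho_v')\leq\ve,\qquad \kappa_p(1-\kappa_p')\leq\ve .
\end{equation}
Let $a_p^\pm$ be the product of the $g_j^2$ whose walls meet the small sphere around $\pm p$. Set $\sigma_p=(a_p^--a_p^+)/(a_p^-+a_p^+)$, or $\sigma_p=1$ if $v'=o$. By Theorem~\ref{spine}~(2), it is well-defined and equals $\pm1$ on these walls. Set $\theta_p=\kappa_p\,u\langle p,y\rangle+(1-\kappa_p)\sigma_p$ and
\begin{align*}
 \Phi_0(y,Z)&=\phi_o(Z)+\sum_{v\neq o}\rho'_v\Bigl(\phi_v\bigl(Z+\ell_v(1-\rho_v)\bigr)-\phi_{v^*}(Z)\Bigr),\\
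 \Phi_1(y,Z)&=\Phi_0(y,Z)+\sum_p\kappa'_p\Bigl(\psi_p\bigl(\theta_p(\delta_p+Z)\bigr)-\Phi_0(y,Z)\Bigr),\\
 \Phi(y,Z)&=\Phi_1(y,Z+Z_1\omega)+\beta Z^m .
\end{align*}
Here $m>\deg_Z\Phi_1+1$, and $1/Z_1$ and $\beta$ are powers of $u^2$ chosen below. All the coefficients are invariant.

\begin{prop}\label{family}
After taking $\ve$ to be a high power of $u^2$ and replacing the Nash coefficients of $z$ by long Taylor polynomials, the following hold.
\begin{itemize}
\item[(i)] On $X\times[0,\infty)$, we have $\partial_Z\Phi\neq0$ wherever $\Phi\in\K_u$.
\item[(ii)] The restriction of $\Phi(\,\cdot\,,0)$ to each stratum of $X$ has no critical value in $\K_u$.
\item[(iii)] The set $\Phi^{-1}(\Gamma)\cap(X\times[0,\infty))$ is the disjoint union of the graphs of functions $\eta_v:Y_v\to[0,\infty)$, $v\neq o$. The family $(Y_v)$ is a spine, $\eta_w<\eta_v$ when $w^*=v$, and $\Phi=g(L_v)$ on the graph of $\eta_v$.
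\end{itemize}
\end{prop}

\begin{proof}
Fix $u$. Let $\ve\to0$, and let points $y_\ve\in X$ converge to $y_0$. We pass to a subsequence on which all the functions $\rho_v,\dots,\omega$ converge, and find the limit of $\Phi_1(y_\ve,Z)$.

Suppose that $y_0$ is not on a small sphere. Let $v$ be the deepest color of a wall through $y_0$. All walls through $y_0$ have color $v$ or $v^*$. Hence $\rho_w=\rho_w'=1$ on $X$ near $y_0$ for the proper ancestors $w\neq o$ of $v$. The functions belonging to other vertices $w\neq v$ and to the points $p$ tend to $0$ in $C^1$ near $y_0$. The sum defining $\Phi_0$ telescopes. By~\eqref{steps}, the limit is
\begin{equation}\label{lim1}
 (1-\rho_v')\phi_{v^*}(Z)+\rho'_v\phi_v(Z+\ell_v)\in\mathcal P_{v^*}
 \quad\text{or}\quad \phi_v\bigl(Z+\ell_v(1-\rho_v)\bigr).
\end{equation}

Suppose that $y_0$ is on the small sphere around $\pm p$. If $y_\ve$ is on this sphere, then $\kappa_p=\kappa'_p=1$. Otherwise $y_\ve$ is on a wall, $\sigma_p=\pm1$, and $\Phi_0$ tends to $\psi_p(\pm(\delta_p+Z))$. By~\eqref{steps}, the limit in both cases is
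\begin{equation}\label{lim2}
 \psi_p\bigl(\theta(\delta_p+Z)\bigr),\qquad u/2\leq\pm\theta\leq1 .
\end{equation}

Choose $Z_1$ so that all the polynomials~\eqref{lim1} and~\eqref{lim2} exceed $1/u$ for $Z\geq Z_1$. Together with their shifts by numbers in $[0,Z_1]$, they form a compact family. On $[0,\infty)$, each member runs through the intervals $J_w$ along a path to the root, with non-zero derivative whenever its value is in $\K_u$. For~\eqref{lim2} this follows from~\eqref{psi}. Choose $\beta$ so small that adding $\beta Z^m$ preserves these properties. There is a power $Z_2$ of $u^{-2}$, independent of $\ve$, such that
\begin{equation}\label{dom}
 \beta Z^m>1/u+(1+Z)\,|\Phi_1(y,Z+Z_1\omega)|\qquad(y\in S,\ Z\geq Z_2).
\end{equation}
Now (i) holds for small $\ve$ by compactness.

The limit of $\Phi(y_\ve,0)$ lies in $\K_u$ only in two cases: $\rho_v$ has a limit in $(0,1)$ in~\eqref{lim1}, or $\omega$ has a limit in $(0,1)$. In the first case, general position gives a vector field $\zeta$ near $\{a_v=0\}$, tangent to the strata, with $\zeta a_v=a_v$. Then $\zeta\rho_v=-\rho_v(1-\rho_v)$, and $\zeta\Phi(y_\ve,0)$ tends to $\ell_v\rho_v(1-\rho_v)\phi_v'\neq0$. In the second case $y_0$ is a puncture, and we argue in the same way with a vector field on $X$ satisfying $\zeta z=z$. This proves (ii).

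Let $Y_v$ be the set of $y\in X$ for which the path of $\Phi(y,\cdot\,)$ crosses the level $g(L_v)$ on the edge from $v$ to $v^*$, and let $\eta_v(y)$ be the crossing point. By the description of the limits, $Y_v$ is a thin neighborhood of $A_v$ in $X$ with small disks around the punctures removed. Each trajectory of the fields $\zeta$ crosses its frontier once, transversely. Hence $Y_v$ collapses to $A_v$ with disks removed, and (iii) follows from Theorem~\ref{spine}~(4).

Conditions (i) and (ii) are open and semi-algebraic. As long as they hold during a deformation, the sets $Y_v$ move by an isotopy, so (iii) persists. By (\L) we can take $\ve=u^{2l}$ and then truncate the coefficients of $z$. Truncation preserves invariance.
\end{proof}

\subsection{Removing the denominators}

The coefficients of $\Phi$ are now rational functions of $x$ without poles near infinity. We move $X$ slightly so that their denominator becomes invertible on it.

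\begin{prop}\label{poly}
There are polynomials $P$ and $D$ on $\R^n$, with $D>0$, such that the following hold for small $u$. The function $P_u$ has no critical value in $\K_u$, and its pattern is diffeomorphic to the given one. Moreover, $(1+|x|^2)D\leq|x|^{-2}$ wherever $P\leq|x|$.
\end{prop}

\begin{proof}
Choose $B\in\R[x]$, with $B\geq|x|^4$ near infinity, that clears the denominators of $\Phi_1(y,Z+Z_1\omega)$. Set
\[
 G=\prod_j\Bigl(1-\frac{Bg_j}{\ve_1}\Bigr)\prod_p\Bigl(1-\frac{Bg_p}{\ve_1}\Bigr),\qquad Z=\frac{G^2}{\ve_2},
\]
\[
 P=(1-G^2)\,\Phi_1(y,Z+Z_1\omega)+\beta Z^m .
\]
If $\ve_1$ and $\ve_2$ are high powers of $u^2$, then $G$ and $(1-G)/B$ are polynomials in $x$, and hence so is $P$.

As $\ve_1$ increases from $0$, the zero set $X'$ of $G$ in $S$ moves from $X$ by an isotopy. By (\L), we can fix $\ve_1=u^{2l_1}$ so that $G$ has normal crossings and Proposition~\ref{family} holds for $X'$.

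Fix $u$ and let $\ve_2\to0$. We have $P=\Phi(y,Z)-\ve_2Z\,\Phi_1(y,Z+Z_1\omega)$. By~\eqref{dom}, $P\leq1/u$ implies $Z\leq Z_2$. Suppose that $P_u$ has critical points with values in $\K_u$ along a sequence $\ve_2\to0$. We may assume that they converge to $y_0\in X'$ and that $Z\to Z_0$. If $Z_0>0$, then $|\nabla Z|=2Z|\nabla G|/|G|\to\infty$, and (i) gives a contradiction. If $Z_0=0$, then (ii) gives a vector field $\zeta$ near $y_0$, tangent to all sheets of $X'$, with $\zeta\Phi(\,\cdot\,,0)\neq0$. Since $\zeta Z=O(Z)$, we get $\zeta P\neq0$, again a contradiction.

Next we find the pattern. By (i), each $\eta_v$ extends smoothly to a neighborhood of $Y_v$ in $S$. By (iii), $P_u^{-1}(\Gamma)$ is the disjoint union of the boundaries of the nested sets
\[
 W_v=\{y\text{ near }Y_v\mid G^2\leq\ve_2\tilde\eta_v\},
\]
where $\tilde\eta_v\to\eta_v$ in $C^1$ as $\ve_2\to0$, and $P_u=g(L_v)$ on $\partial W_v$. Locally $G$ is a product of coordinates. By (ii), $\tilde\eta_v$ can be taken as a further coordinate near the frontier of $Y_v$. Thus $W_v$ is a thin tube around an isotopic copy of $Y_v$, tapering off along the frontier, and it collapses to this copy. So $(W_v)$ is a spine. Since $P_u>1/u$ away from $X'$, Lemma~\ref{smoothing} shows that $P_u$ has the given pattern.

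By (\L), we can take $\ve_2=u^{2l_2}$, and we may assume that $\ve_2Z_2\leq u^8$. The polynomial $D=G^2+\bigl((1-G)/B\bigr)^2$ has no zero, and $D\leq5u^8$ where $Z\leq Z_2$.
\end{proof}

If $L=\emptyset$, the proposition holds with $P=|x|^2$ and $D=1$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The ``only if'' part follows from Lemmas~\ref{adapted} and~\ref{parity}, after moving the $c_i$ slightly. For the ``if'' part, we may assume that the label $+\infty$ occurs, by changing signs. Take $P$ as in Proposition~\ref{poly}. Its finitely many critical values lie in $\K_u$ for small $u$, so its critical set is compact. The finite limits of critical values of $P_u$ are among the $t_i$. Thus $P$ is adapted to $\Gamma$ and has the given pattern at infinity.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

It remains to correct $P$ on a compact set. As in the proper case, we approximate and then add a high power of a positive polynomial. The polynomial $D$ allows us to do this without disturbing the unbounded fibers.

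\begin{lemma}\label{approx}
Let $P$ be as in Proposition~\ref{poly}. Let $f$ be a smooth function that equals $P$ outside a ball and has finitely many critical points, each of finite Milnor number. Then $f$ is equivalent to a polynomial.
\end{lemma}

\begin{proof}
Set $E=(1+|x|^2)D$. Choose $r_0\geq2$ so that, for $|x|\geq r_0$, we have $f=P$ and $\nabla P\neq0$ and Proposition~\ref{poly} applies. Let $\Omega_-$ and $\Omega_+$ be the parts of $\{|x|\geq r_0\}$ where $P\leq|x|$ and $P\geq|x|$, respectively.

Consider the pairs $(x,\lambda)\in\Omega_+\times[0,\infty)$ with $\nabla P=-\lambda\nabla E$. Along a semi-algebraic arc of such pairs with $x\to\infty$, we have $P\to\infty$ and $dP=-\lambda\,dE$. So the positive function $E$ decreases and $\lambda\to\infty$. Hence there are constants $C\geq1$ and $\lambda_0>0$ such that $E<C$ and $\lambda>\lambda_0$ for all these pairs. We take $C$ larger than the critical values of $E$ and than its values on $\{|x|\leq r_0\}$. By the \L ojasiewicz inequality, there is $l$ such that
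\begin{align}
 |\nabla P|\geq|x|^{-l},\quad \operatorname{dist}(P,\K_u)+|\nabla^TP|&\geq|x|^{-l}&&\text{on }\Omega_-,\label{est1}\\
 |\nabla P+\lambda\nabla E|&\geq(1+\lambda)|x|^{-l}&&\text{on }\Omega_+.\label{est2}
\end{align}
Here $\nabla^T$ is the part of the gradient tangent to the sphere, and~\eqref{est2} holds for $\lambda\geq0$ whenever $\lambda\leq\lambda_0$ or $E\geq C$.

Choose $r$ so that, at each critical point, the $r$-th power of the maximal ideal lies in the square of the Jacobian ideal of $f$. The map $\iota=(D,Dx):\R^n\to\R^{n+1}$ is an embedding with $|\iota|\leq E$. Fix a large integer $a$. Since $f-P$ has compact support, $f-P=D^a\,(h\circ\iota)$ for a smooth function $h$ on $\R^{n+1}$. Approximate $h$ in $C^{r+1}$ on the ball of radius $3C$ by a polynomial $q$. For a large integer $M$, set
\[
 \tilde P=P+D^a\,(q\circ\iota)+(E/2C)^M=f+e+(E/2C)^M .
\]
Changing $q$ by a small element of a fixed finite-dimensional space of polynomials, we arrange that $\tilde P-f$ has zero $r$-jet at the critical points. Since $D=E/(1+|x|^2)$, for $a$ large and $q$ close to $h$ we have, on $\{|x|\geq r_0\}$,
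\[
 |e|+|\nabla e|\leq
 \begin{cases}\frac14|x|^{-l}&\text{if }E\leq3C,\\ E^{l'}|x|^{-l}&\text{if }E\geq3C,\end{cases}
\]
where $l'$ does not depend on $M$. We check that $f_\tau=f+\tau(\tilde P-f)$ satisfies the assumptions of Lemma~\ref{homotopy} for large $M$.

On $\Omega_+$, we have $\nabla f_\tau=\nabla P+\lambda\nabla E+\tau\nabla e$ with $\lambda=\tau M(E/2C)^{M-1}/2C$. If $E\leq C$ then $\lambda\leq\lambda_0$. If $E\geq3C$ then $\lambda\geq\tau E^{l'}$ and $(E/2C)^M\geq|e|$. Hence $\nabla f_\tau\neq0$ by~\eqref{est2}, and $f_\tau\geq|x|-1$.

On $\Omega_-$, we have $E\leq|x|^{-2}$. So the absolute values of $(E/2C)^M$ and of its gradient have a sum less than $\frac14|x|^{-l}$. By~\eqref{est1}, $\nabla f_\tau\neq0$, and $\nabla^Tf_\tau\neq0$ where $f_\tau\in\K_u$. Thus the condition (a) holds uniformly.

On $\{|x|\leq r_0\}$, the difference $\tilde P-f$ is $C^{r+1}$-small. Near a critical point it equals $\sum b_{ij}\,\partial_if\,\partial_jf$ with $C^1$-small smooth $b_{ij}$. Hence $\nabla f_\tau=(I+\tau A)\nabla f$ for a small smooth matrix $A$, and $\tilde P-f$ is a smooth combination of the derivatives of $f_\tau$. Elsewhere in the ball, $\nabla f_\tau\neq0$. Therefore $f$ is equivalent to $\tilde P$.
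\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
A polynomial with finitely many critical points satisfies (1) by Lemma~\ref{adapted} and Proposition~\ref{normal}. It satisfies (2) since it is not constant, and (3) by Lemma~\ref{parity}.

Conversely, assume (1), (2) and (3). By Lemma~\ref{adapted}, we may assume that $f$ is adapted to some $\Gamma$, with generic $c_i$. By Lemma~\ref{parity}, its pattern is even and, after replacing $f$ by $-f$ if necessary, has the label $+\infty$. Let $P$ be given by Proposition~\ref{poly}. By Proposition~\ref{normal}, $f$ is equivalent to a function that equals $P$ outside a ball. Lemma~\ref{approx} completes the proof.
\end{proof}

Corollary~\ref{cor} follows, since such a rational function satisfies (1) and (3) for the same reasons as a polynomial.

\section{Examples}

\begin{ex}
The Nash submersion $x_1+\sqrt{1+x_1^2}$ on $\R^n$ satisfies (1) and (2). Its fiber is $\R^{n-1}$ for $t>0$ and empty for $t\leq0$, so (3) fails. The rational Morse function $1/(1+|x|^2)$ satisfies (1) and (3), but not (2). Hence neither (2) nor (3) can be dropped.
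\end{ex}

\begin{ex}
Let $\mathcal B\subset\R^n$, $n\geq3$, be a smoothly embedded closed ball such that the height $x_n$ is a Morse function on $\partial\mathcal B$. Let $(\alpha,\beta)$ be the range of the height on $\Int\mathcal B$, and fix an increasing diffeomorphism $\varphi:(\alpha,\beta)\to\R$. Then $f=\varphi(x_n)$ is a submersion on $\Int\mathcal B\cong\R^n$, and its fibers are the horizontal slices.

\begin{claim}\label{claim1}
The function $f$ is equivalent to a polynomial if and only if every level in $(\alpha,\beta)$ contains an even number of critical points of $x_n|_{\partial\mathcal B}$.
\end{claim}

\begin{proof}
Identify the sphere of radius $1/u$ with the hypersurface at distance $u$ inside $\partial\mathcal B$. The critical values of the height on it are those on $\partial\mathcal B$, shifted by $\pm u$. So $f$ is adapted, and it is unbounded. Each critical point changes the Euler characteristic of the slice by $\pm1$. Now apply Theorem~\ref{thm1}.
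\end{proof}

We use this for $n=3$. Let the slices start as two disks, both born at the lowest level. At height $-1$, join them by two bands to form an annulus. At height $0$, let the hole shrink to a point and disappear, and at the same time attach a band to the outer boundary, which makes a new hole. At height $1$, fill the new hole and split the slice into two disks. Let both disks die at the highest level. The solid obtained is bounded by a connected surface of Euler characteristic $2$, so it is a ball. Each of the three intermediate levels contains two critical points. Take $\varphi(0)=0$.

By Claim~\ref{claim1}, there is a polynomial submersion $P:\R^3\to\R$ with these fibers. For small $|t|$, including $t=0$, the fiber $P^{-1}(t)$ is diffeomorphic to $S^1\times\R$. The core circle of $P^{-1}(0)$ bounds a disk in the fibers with $t>0$, so it gives a non-trivial vanishing $1$-cycle. The loop around the new hole gives a non-trivial emerging $1$-cycle. Thus the phenomenon found in~\cite[Section 5]{IN22} for a map $\R^5\to\R^3$ over an arc already occurs for a single polynomial of three variables.
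\end{ex}

\begin{thebibliography}{99}

\bibitem{AK81a} S.~Akbulut and H.~King, {\it The topology of real algebraic sets with isolated singularities}, Ann. of Math. (2) {\bf 113} (1981), 425--446.

\bibitem{AK81b} S.~Akbulut and H.~King, {\it All knots are algebraic}, Comment. Math. Helv. {\bf 56} (1981), 339--351.

\bibitem{BCR98} J.~Bochnak, M.~Coste and M.-F.~Roy, {\it Real Algebraic Geometry}, Springer, 1998.

\bibitem{BF25} F.~Braun and F.~Fernandes, {\it Bifurcations of polynomial functions with diffeomorphic fibers}, arXiv:2508.01104.

\bibitem{CK04} J.S.~Calcut and H.C.~King, {\it Noncompact codimension 1 real algebraic manifolds}, Michigan Math. J. {\bf 52} (2004), 361--373.

\bibitem{CP01} M.~Coste and M.J.~de la Puente, {\it Atypical values at infinity of a polynomial function on the real plane: an erratum, and an algorithmic criterion}, J. Pure Appl. Algebra {\bf 162} (2001), 23--35.

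\bibitem{Ghy17} \'E.~Ghys, {\it A Singular Mathematical Promenade}, ENS \'Editions, 2017.

\bibitem{HL84} H.V.~H\`a and D.T.~L\^e, {\it Sur la topologie des polyn\^omes complexes}, Acta Math. Vietnam. {\bf 9} (1984), 21--32.

\bibitem{HM74} M.W.~Hirsch and B.~Mazur, {\it Smoothings of Piecewise Linear Manifolds}, Ann. of Math. Studies 80, Princeton University Press, 1974.

\bibitem{IN22} M.~Ishikawa and T.T.~Nguyen, {\it Relative homotopy groups and Serre fibrations for polynomial maps}, arXiv:2208.10055.

\bibitem{JT25} C.~Joi\c{t}a and M.~Tib\u{a}r, {\it Bifurcations of polynomial maps with diffeomorphic and connected fibers}, arXiv:2507.20269.

\bibitem{Kuc87} W.~Kucharz, {\it On equivalence of analytic functions to rational regular functions}, J. Austral. Math. Soc. Ser. A {\bf 43} (1987), 279--286.

\bibitem{Mei02} G.~Meigniez, {\it Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. {\bf 354} (2002), 3771--3787.

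\bibitem{RS72} C.P.~Rourke and B.J.~Sanderson, {\it Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Shi82} M.~Shiota, {\it Equivalence of differentiable functions, rational functions and polynomials}, Ann. Inst. Fourier (Grenoble) {\bf 32} (1982), no.~4, 167--204.

\bibitem{Tho65} R.~Thom, {\it L'\'equivalence d'une fonction diff\'erentiable et d'un polyn\^ome}, Topology {\bf 3} (1965), suppl.~2, 297--307.

\bibitem{TZ99} M.~Tib\u{a}r and A.~Zaharia, {\it Asymptotic behaviour of families of real curves}, Manuscripta Math. {\bf 99} (1999), 383--393.

\end{thebibliography}

\end{document}
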